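\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Ordering of intermittency thresholds]
{Ordering of the intermittency thresholds in a catalytic random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the parabolic Anderson model driven by a Poisson field of independent
random walks we study the value $\kappa_p$ of the diffusion constant at which
the $p$-th annealed Lyapunov exponent joins the first one. We show that this
transition occurs at most once, and that in dimensions $d\ge5$ the thresholds
are strictly ordered, $\kappa_2<\kappa_3<\cdots$, as conjectured by G\"artner,
den Hollander and Maillard. At weak coupling the rescaled thresholds converge
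to the binding thresholds of $p$-particle Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}

G\"artner and den Hollander \cite{GdH06} showed that a reactant diffusing among
independently moving catalysts is \emph{intermittent} when its diffusion
constant $\kappa$ is small (other catalysts are reviewed in \cite{GdHM09}).
Intermittency means that the annealed Lyapunov exponents
$\lambda_1\le\lambda_2\le\cdots$, which are the growth rates of the successive
moments, are different. In dimensions $d\ge4$ they also found that all finite
exponents have the same leading behavior as $\kappa\to\infty$.

If the medium is a white noise in time, each $\lambda_p$ joins $\lambda_1$ at a
single critical value of $\kappa$ \cite{CaMo94,GrdH07}. One expects a similar
picture in the catalytic medium. G\"artner, den Hollander and Maillard
\cite[Section~2.3]{GdHM09} conjectured that for $d\ge4$ there are numbers
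\begin{equation}\label{eq:conj}
0<\kappa_2<\kappa_3<\cdots
\end{equation}
such that $\lambda_p>\lambda_{p-1}$ exactly when $\kappa<\kappa_p$. This
contains three assertions. The first, that the exponents coincide for large
$\kappa$ \cite[Conjecture~1.8]{GdH06}, is perturbative, and for $d\ge5$ we
obtain it as a preliminary step. The other two are that the transition happens
only once and that no two thresholds are equal. They concern intermediate
values of $\kappa$, where there is no small parameter. The known convexity and
monotonicity of $\lambda_p(\kappa)$ do not control the difference
$\lambda_p-\lambda_1$, and H\"older's inequality gives only
$\kappa_p\le\kappa_{p+1}$. We know of no proof of either assertion; the closest
result \cite{CGM12} treats finitely many catalysts in large dimension. These
two assertions are the subject of this paper.

The $p$-th moment is the partition function of $p$ particles coupled to a
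common field, and $\lambda_p>\lambda_1$ says that the particles bind. Thus
$\kappa_p$ is a binding threshold, and $\kappa_p<\kappa_{p+1}$ says that $p+1$
particles can bind when no $p$ of them do (Borromean binding, see
\cite{RiFl94}). We prove the conjecture for $d\ge5$. We also prove that, as the
coupling constant $\gamma$ tends to zero,
$$
\rho\,\kappa_p/(\nu\gamma^2)\longrightarrow\sigma_p ,
$$
where $\nu$ and $\rho$ are the density and the diffusion constant of the
catalysts and $\sigma_p$ is the binding threshold of a Schr\"odinger operator.

Our way of excluding binding comes from the work of Benguria and Vugalter
\cite{BeVu04} on the Pauli--Fierz operator. They bound the dressed particle at
total momentum $P$ from below by its self--energy plus a multiple of $|P|^2$,
discard small $P$ by a compactness argument, and compare what remains with a
Schr\"odinger operator. The counterparts of these steps are \eqref{eq:IR},
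\eqref{eq:smallP} and Section~\ref{sec:weak}. Once small momenta are discarded,
the particles interact only over bounded times, and this lets us work at the
threshold itself. We combine this with a correlation inequality obtained by
Ginibre's method \cite{Gi70}. Related inequalities are used in \cite{vEL23} for
height functions and in \cite{BMSV23,ScSe26} for self--interacting paths. The
renewal expansion behind \eqref{eq:IR} is adapted from \cite{MuVa20,Po23}.

\section{Statement of the problem}

Let $d\ge3$, and let $\Delta f(x)=\sum_{|e|=1}(f(x+e)-f(x))$ be the Laplacian on
$\Z^d$. The catalysts are independent random walks with generator $\rho\Delta$,
started from a Poisson field of intensity $\nu$, and $\xi(x,t)$ is their number
at site $x$ at time $t$. The reactant solves
\begin{equation}\label{eq:pam}
\partial_t u=\kappa\Delta u+\gamma\xi u,\qquad u(\cdot,0)=1 .
\end{equation}
Here $\nu,\rho,\gamma>0$ and $\kappa\ge0$. With $\mathbb E$ denoting the average
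over $\xi$, the annealed Lyapunov exponents are
\begin{equation}\label{eq:lyap}
\lambda_p=\lim_{t\to\infty}\frac1{pt}
\log\left(e^{-p\nu\gamma t}\,\mathbb E\,u(0,t)^p\right),\qquad p=1,2,\dots .
\end{equation}
The system is called $p$-intermittent if $\lambda_p>\lambda_{p-1}$.

We write $dP$ for the normalized Lebesgue measure on $[-\pi,\pi]^d$, and put
$\omega(P)=2\sum_{i}(1-\cos P_i)$ and
\begin{equation}\label{eq:g}
g_t(x)=\int\cos(P\cdot x)\,e^{-t\omega(P)}\,dP,\qquad
G(x)=\int_0^\infty g_t(x)\,dt .
\end{equation}
Further, let
$$
G_0=G(0),\qquad
G_1=\int_0^\infty t\,g_t(0)\,dt=\int\frac{dP}{\omega(P)^2},\qquad
\theta=\frac{\gamma G_0}{\rho}.
$$
Note that $G_1$ is finite exactly when $d\ge5$.

We use the following facts from \cite[Theorems 1.4 and 1.5]{GdH06}. If
$p\theta\ge1$, then $\lambda_p=\infty$ for every $\kappa$, so there is no
transition to discuss. If $p\theta<1$, the limit \eqref{eq:lyap} exists, is
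finite and is continuous in $\kappa\in[0,\infty)$, and
$\lambda_p(0)=\nu\gamma\,p\theta/(1-p\theta)$. For $p\ge2$ and $p\theta<1$ we
can therefore define
$$
\kappa_p=\sup\{\kappa\ge0:\ \lambda_p(\kappa)>\lambda_{p-1}(\kappa)\}\in(0,\infty].
$$

For $d\ge5$ we also consider, on $\ell^2(\Z^{dp})$, the Schr\"odinger operator
\begin{equation}\label{eq:h}
h_\kappa=-\kappa\sum_{q=1}^p\Delta_q-V,\qquad
V(x)=2\sum_{q<r}G(x_q-x_r).
\end{equation}
Let $\sigma_p$ be the smallest $\kappa$ for which $h_\kappa\ge0$. It is positive,
and it is finite by Hardy's inequality since $G(x)=O(|x|^{2-d})$. Our result is
the following.

\begin{theorem}\label{thm}
Let $p\ge2$ and $p\theta<1$.
\begin{itemize}
\item[(i)] For $d\ge3$ the function $\kappa\mapsto\lambda_p-\lambda_1$ is
nonincreasing, and the system is $p$-intermittent if and only if
$\kappa\in[0,\kappa_p)$.
\item[(ii)] For $d\ge5$ the threshold $\kappa_p$ is finite. If also
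$(p+1)\theta<1$, then
$$\kappa_p<\kappa_{p+1}.$$
\item[(iii)] For $d\ge5$ and fixed $\nu$, $\rho$, $p$,
$$\lim_{\gamma\to0}\frac{\rho\,\kappa_p}{\nu\gamma^2}=\sigma_p .$$
\end{itemize}
\end{theorem}

For $d\ge5$, parts (i) and (ii) give \eqref{eq:conj} for all parameters and all
finite exponents. The conjecture was formulated for $d=4$ as well. In that
dimension we prove only (i), and we make no claim there about the finiteness or
the strict ordering of the thresholds.

\section{Proof of the Theorem}

\subsection{Preliminaries}

Let $X^1,\dots,X^p$ be independent walks with generator $\kappa\Delta$,
$\kappa>0$. They start at the origin unless stated otherwise, and $E$ denotes
their expectation. The letters $C$, $c$ stand for positive constants which do
not depend on the length of the time interval.

A \emph{chain} in $[0,t]$ is a sequence of $n\ge2$ vertices $(q_i,t_i)$, with
labels $q_i\in\{1,\dots,p\}$ and times $0<t_1<\dots<t_n<t$. Its weight is
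\begin{equation}\label{eq:chain}
\nu\gamma^n\prod_{i=1}^{n-1}
g_{\rho(t_{i+1}-t_i)}\big(X^{q_{i+1}}_{t_{i+1}}-X^{q_i}_{t_i}\big).
\end{equation}
The factors of the product are its \emph{links}, and $t_n-t_1$ is its duration.
The total weight of a set of chains is obtained by summing over $n$ and the
labels and integrating over the times. Let $W_t=W_t(X^1,\dots,X^p)$ be the total
weight of all chains. The Feynman--Kac formula \cite[Proposition~2.1]{GdH06},
with the Duhamel equation \cite[(2.16)]{GdH06} solved by iteration, reads
\begin{equation}\label{eq:FK}
e^{-p\nu\gamma t}\,\mathbb E\,u(0,t)^p=E\,e^{W_t}.
\end{equation}

Since $g_t(x)\le g_t(0)$, summing over the part of a chain which precedes, or
follows, a given vertex produces a factor at most $(1-p\theta)^{-1}$. Hence
\begin{equation}\label{eq:link}
\parbox{0.8\textwidth}{the chains containing a link from a given set have total
weight at most $(1-p\theta)^{-2}\nu\gamma^2$ times the integral of these links.}
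\end{equation}
In particular $W_t\le Ct$. Call a chain \emph{mixed} if its labels are not all
equal, and let $I=I_t$ be the total weight of the mixed chains, so that
$W_t=\sum_qW_t(X^q)+I$. By \eqref{eq:link},
\begin{equation}\label{eq:IJ}
\nu\gamma^2\sum_{q<r}J^{qr}\le I\le
\frac{\nu\gamma^2}{(1-p\theta)^2}\sum_{q<r}J^{qr},
\end{equation}
where
$$
J^{qr}=\int_0^t\!\!\int_0^tg_{\rho|s-u|}(X^q_s-X^r_u)\,ds\,du .
$$

For a single walk let $Z(t)=Ee^{W_t(X)}$, and let $Q_t$ be the probability
measure with density $e^{W_t(X)}/Z(t)$. We use the same letter for the product
of several copies of $Q_t$. For $p$ walks and $\beta\ge1$ put
$$
R_p(t,\beta)=Q_t[e^{\beta I}],\qquad
F_p(\beta)=\limsup_{t\to\infty}\frac1t\log R_p(t,\beta)\ge0 .
$$
By \eqref{eq:FK}, $F_p(1)=p(\lambda_p-\lambda_1)$, and for $\beta=1$ the upper
limit is a limit. H\"older's inequality shows that $\lambda_p$ is nondecreasing
in $p$ and that $F_p(1)$ is convex in $p$, with $F_1(1)=0$. Therefore
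$$
0\le\lambda_{p-1}-\lambda_1\le\frac{p(p-2)}{(p-1)^2}\,(\lambda_p-\lambda_1),
$$
and the system is $p$-intermittent if and only if $F_p(1)>0$.

We say that $p$ walks are \emph{subcritical} at $\kappa$ if $F_p(\beta)=0$ for
some $\beta>1$. We shall prove the following statements, the first for $d\ge3$
and the others for $d\ge5$.
\begin{itemize}
\item[(A)] $R_p(t,\beta)$ is nonincreasing in $\kappa$.
\item[(B)] $F_p(1)=0$ for large $\kappa$.
\item[(C)] If $F_3(1)=0$, then two walks are subcritical.
\item[(D)] If $p\ge3$, $F_{p+1}(1)=0$ and $p-1$ walks are subcritical, then $p$
walks are subcritical.
\item[(E)] If $p$ walks are subcritical at $\kappa_0>0$, then $F_p(1)=0$ for all
$\kappa$ near $\kappa_0$.
\end{itemize}
Part (i) follows from (A) and continuity in $\kappa$. By (B) the thresholds are
finite. At $\kappa=\kappa_{p+1}$ we have $F_m(1)=0$ for all $m\le p+1$. Thus (C)
and repeated use of (D) show that $p$ walks are subcritical there, and (E) gives
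$\kappa_p<\kappa_{p+1}$. This proves (ii). Part (iii) is proved in
Section~\ref{sec:weak}.

\subsection{Correlation estimates}

Fix a bounded time interval. Let $\cC$ be the set of functions of
$X=(X^1,\dots,X^p)$ of the form
$$
f(X)=\int\cos\Lambda(X)\,m(d\Lambda),
$$
where $m$ is a finite positive measure on the linear forms
$\Lambda(X)=\sum_{j=1}^nk_j\cdot X^{q_j}_{t_j}$, with $n\ge1$ and
$k_j\in\mathbb R^d$. This set is closed under sums, products and exponentials.
It contains the indicators $\one\{X^q_s=0\}$ and $\one\{X^q_s=X^q_u\}$. By
\eqref{eq:g} it also contains every link, and hence the total weight of any set
of chains.

\begin{lemma}\label{lem}
Let $w$ be a finite, possibly empty, product of links, let $H\in\cC$, and let
$\mu$ be the probability measure with density proportional to $we^H$ with
respect to the law of $X$. Then
$$
\mu[ff']\ge\mu[f]\,\mu[f']\qquad\text{for } f,f'\in\cC .
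$$
Moreover, $\mu[f]$ does not decrease when an element of $\cC$ is added to $H$,
and $\mu[f]$ is nonincreasing in $\kappa$.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$, and put $X^\pm=X\pm X'$. Condition on
the times, labels and coordinate axes of the jumps of $X^+$. Each jump belongs
to $X$ or to $X'$ and has one of two signs, and the four possibilities are
equally likely. So the signs of the jumps of $X^+$ and of $X^-$ are independent
and uniform. Thus $X^+$ and $X^-$ are conditionally independent and identically
distributed, and $E[\Phi(X^+)\Phi(X^-)]\ge0$ for every bounded real $\Phi$.

For the first claim it now suffices to write
\begin{equation}\label{eq:dup}
(f(X)-f(X'))\,(f'(X)-f'(X'))\,w(X)w(X')\,e^{H(X)+H(X')}
\end{equation}
as a positive superposition of products $\Phi(X^+)\Phi(X^-)$. Such
superpositions are closed under multiplication. We have
\begin{align*}
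\cos\Lambda(X)+\cos\Lambda(X')&=2\cos\tfrac12\Lambda(X^+)\,\cos\tfrac12\Lambda(X^-),\\
\cos\Lambda(X)-\cos\Lambda(X')&=-2\sin\tfrac12\Lambda(X^+)\,\sin\tfrac12\Lambda(X^-).
\end{align*}
The first identity takes care of the exponential, after expanding it. The second
takes care of the two differences, whose minus signs cancel. For the links,
apply the conditioning above to two independent walks $\zeta,\zeta'$ with
generator $\Delta$. It shows that
$$
g_t(x)g_t(x')=\mathrm{Prob}(\zeta_t+\zeta'_t=x+x',\ \zeta_t-\zeta'_t=x-x')
$$
is an average of products $\varphi(x+x')\varphi(x-x')$, where $\varphi$ is the
conditional law of $\zeta_t+\zeta'_t$. All expansions converge absolutely, so
\eqref{eq:dup} has nonnegative expectation.

The second claim follows by differentiating $\mu[f]$ along $H+sH'$, $H'\in\cC$.
For the third, note that $\kappa\,\partial_\kappa\mu[f]=\mathrm{Cov}_\mu(f,N)$,
where $N$ is the total number of jumps. Now $N$ is the dominated limit, as the
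mesh of a partition $(s_j)$ tends to zero, of
$\sum_{q,j}(1-\one\{X^q_{s_{j+1}}=X^q_{s_j}\})$. Hence
$\mathrm{Cov}_\mu(f,N)\le0$.
\end{proof}

Taking $w=1$, $H=\sum_qW_t(X^q)$ and $f=e^{\beta I}$ proves (A). Let $\pi_t$ be
the law of $X_t$ under $Q_t$. The lemma also shows that $Z(t)$ is nonincreasing
in $\kappa$, that $R_p(t,\beta)$ is nondecreasing in $t$, and that
\begin{equation}\label{eq:lowpi}
\pi_t(0)\ge g_{\kappa t}(0)\ge c(1+t)^{-d/2}.
\end{equation}

Since $E\cos\Lambda\ge0$ for every $\Lambda$, we have $Q_t[f]\ge0$ for all
$f\in\cC$. By symmetry, $Q_t[f\sin\Lambda]=0$. Consequently, for $f\in\cC$,
moving the starting points of the walks away from the origin cannot increase
$Q_t[f]$. In the same way, Fourier inversion gives
\begin{equation}\label{eq:max}
Q_t[f;\,X^1_t-X^2_t=x]\le Q_t[f;\,X^1_t-X^2_t=0].
\end{equation}

\subsection{Estimates at fixed total momentum}

From now on $d\ge5$. By \eqref{eq:link}, the chains of a single walk which
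straddle a given time have total weight at most
$$
b=(1-\theta)^{-2}\nu\gamma^2G_1/\rho^2 .
$$
The corresponding weight for $p$ walks is bounded as well. If $[0,t]$ is cut at
$n$ points, then $W_t(X)$ exceeds the sum of its values on the pieces by an
amount in $[0,nb]$. Therefore, for a single walk,
\begin{equation}\label{eq:cut}
e^{-nb}\,\widetilde Q\le Q_t\le e^{nb}\,\widetilde Q ,
\end{equation}
where under $\widetilde Q$ the increments on the pieces are independent, with
law $Q_\ell$ on a piece of length $\ell$. We also get
$Z(t)Z(s)\le Z(t+s)\le e^bZ(t)Z(s)$, and so $Z(t)\ge e^{\lambda_1t-b}$.

Let $\hat\pi_t(P)=Q_t[\cos(P\cdot X_t)]\ge0$. The variable $P$ plays the role of
the total momentum of the dressed particle. We claim that for $m\ge1$ and $z>0$
\begin{equation}\label{eq:IR}
\int_0^\infty e^{-zt}\prod_{q=1}^m\hat\pi_t(P_q)\,dt\le
\frac{e^{mb}}{z+\kappa\Omega},\qquad \Omega=\sum_{q=1}^m\omega(P_q).
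\end{equation}

To see this, expand $\exp\sum_{q\le m}W_t(X^q)$ as an integral over finite
families of chains. The union of the intervals $[t_1,t_n]$ of the chains in a
family has finitely many components. The weight of the family is a product over
the components, and each factor depends only on the increments of the walks in
its component. Let $\Gamma(a,P)$ be the expectation of
$\cos(\sum_qP_q\cdot X^q_a)$ times the total weight of the families with the
single component $[0,a]$, taken as a density in the two endpoints. Let
$\hat\Gamma(y,P)$ be its Laplace transform in $a$. Between components the walks
are free, so for $y>m\lambda_1$
$$
\int_0^\infty e^{-yt}Z(t)^m\prod_q\hat\pi_t(P_q)\,dt
=\sum_{n\ge0}\frac{\hat\Gamma(y,P)^n}{(y+\kappa\Omega)^{n+1}} .
$$
For $P=0$ all terms are nonnegative and the left side is finite. Hence
$\hat\Gamma(y,0)<y$ for every $y>m\lambda_1$. As $\hat\Gamma(\cdot,0)$ is
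nonincreasing, it follows that
$|\hat\Gamma(y,P)|\le\hat\Gamma(y,0)\le m\lambda_1$. So the expansion converges
absolutely for all $P$, and its sum is at most
$(y-m\lambda_1+\kappa\Omega)^{-1}$. Taking $y=m\lambda_1+z$ and using
$Z(t)\ge e^{\lambda_1t-b}$, we obtain \eqref{eq:IR}.

Write $\|\pi_t\|_\infty=\max_x\pi_t(x)$. We shall need the two bounds
\begin{equation}\label{eq:heat}
\int_0^\infty\|\pi_t\|_\infty\,dt\le\frac{e^bG_0}{\kappa},\qquad
\|\pi_t\|_\infty\le C(1+t)^{-d/2},
\end{equation}
where $C$ is uniform for $\kappa$ bounded away from zero. The first is
\eqref{eq:IR} with $m=1$ and $z\to0$, integrated over $P$. For the second, let
$s_1,\dots,s_d\in[0,t/d]$. By \eqref{eq:cut},
$\|\pi_t\|_\infty\le e^{db}\int\prod_{i}\hat\pi_{s_i}(P)\,dP$. Averaging over the
$s_i$ and using \eqref{eq:IR} gives
$$
\|\pi_t\|_\infty\le e^{db}\int
\min\Big\{1,\frac{d\,e^b}{\kappa t\,\omega(P)}\Big\}^d dP\le C(1+t)^{-d/2}.
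$$

\subsection{Small momentum estimates}

For a function $U(s,x)\ge0$ put
$$
\|U\|=\sup_{s,y}\int_0^\infty\sum_x\pi_a(x-y)\,U(s+a,x)\,da .
$$
If $e^b\|U\|<1$, then for every starting point
\begin{equation}\label{eq:khas}
Q_t\Big[\exp\int_0^tU(s,X_s)\,ds\Big]\le(1-e^b\|U\|)^{-1}.
\end{equation}
This is Khas'minskii's argument \cite{Kh59}. In the $n$-th term of the
time--ordered expansion we cut at the $n$ times by \eqref{eq:cut} and integrate,
beginning with the last time. The result is at most $(e^b\|U\|)^n$.

Let $J_K^{qr}$ be the part of $J^{qr}$ with $\rho|s-u|\ge K$. For a fixed path
$X^q$ it has the form $\int U(s,X^r_s)\,ds$. Since
$$
\sum_x\pi_a(x-y)\,g_v(x-y')\le\int\hat\pi_a(P)\,e^{-v\omega(P)}\,dP ,
$$
the bound \eqref{eq:IR} gives, whatever the path $X^q$ is,
\begin{equation}\label{eq:smallP}
\|U\|\le\frac{2e^b}{\rho\kappa}\,\eta_K,\qquad
\eta_K=\int\frac{e^{-K\omega(P)}}{\omega(P)^2}\,dP .
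\end{equation}
Here $\eta_0=G_1<\infty$. For large $K$ only small momenta contribute, and
$\eta_K\to0$. We apply \eqref{eq:khas} to $X^p,X^{p-1},\dots,X^2$ in turn. For
$\alpha,\alpha'\ge0$ this gives
\begin{equation}\label{eq:pairs}
Q_t\Big[\exp\sum_{q<r}(\alpha J^{qr}+\alpha'J^{qr}_K)\Big]\le2^p
\quad\text{if}\quad
\alpha G_1+\alpha'\eta_K\le\frac{\rho\kappa}{4p\,e^{2b}},
\end{equation}
for all $t$ and all starting points. Together with \eqref{eq:IJ}, this
proves~(B).

Given $L>0$, call a chain \emph{short} if its duration is at most $L$, and
\emph{long} otherwise. Write $I=I^<+I^>$ accordingly. In a long mixed chain,
consider the first link with two different labels. Either this link, or the part
of the chain before it, or the part after it, lasts more than $L/3$. By dominated
convergence in the sum which led to \eqref{eq:link}, the last two cases
contribute at most $\varepsilon_L\sum J^{qr}$, where $\varepsilon_L\to0$ as
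$L\to\infty$. Thus
$$
I^>\le\sum_{q<r}\big(\varepsilon_LJ^{qr}+CJ^{qr}_{\rho L/3}\big).
$$
By \eqref{eq:pairs}, for every $M>0$ and $\kappa_*>0$ there is an $L$ such that
\begin{equation}\label{eq:long}
Q_t[e^{MI^>}]\le2^p
\end{equation}
for all $\kappa\ge\kappa_*$, all $t$ and all starting points.

\subsection{Two--particle estimates}

We prove (C). Suppose that two walks are not subcritical. Then
$R_2(T,\beta)\to\infty$ as $T\to\infty$ for every $\beta\in(1,2]$. We will show
that $F_3(1)>0$. Put $D=X^1-X^2$ and
$$
a_\beta(t)=Q_t[e^{\beta I};\,D_t=0].
$$
The constants in this subsection do not depend on $\beta\in(1,2]$.

Choose $L$ so that \eqref{eq:long} holds with $M=20$. H\"older's inequality with
exponents $10$ and $10/9$, together with \eqref{eq:heat}, gives
\begin{equation}\label{eq:gap}
Q_\ell[e^{\beta I^>};\,D_\ell=y]\le C(1+\ell)^{-9d/20}\le C(1+\ell)^{-9/4}
\end{equation}
for all starting points and all $y$.

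Let $T$ be a multiple of $L$. Let $I_j$ be the total weight of the short mixed
chains with $t_1\in[jL,(j+1)L)$, and put $f_j=e^{\beta I_j}-1$. Then $f_j$
depends only on the paths in $[jL,(j+2)L]$, and $f_j\le CI_j\le C$. Use
\eqref{eq:link} and $\sum_xg_t(x)=1$, with the increments of both walks in this
interval held fixed. It follows that
\begin{equation}\label{eq:sumf}
\text{the sum of $f_j$ over all values of $D_{jL}$ is at most $C$.}
\end{equation}
Fix $n\ge1$, let $T>nL$, and write
$$
e^{\beta I}=e^{\beta I^>}
\Big(1+\sum_{i<n}f_i\prod_{l<i}(1+f_l)\Big)
\Big(1+\sum_{j\ge n}f_j\prod_{l>j}(1+f_l)\Big).
$$

Consider the term with indices $i$ and $j\ge i+2$. Cut the time interval at
$iL$, $(i+2)L$, $jL$ and $(j+2)L$, omitting any cut beyond $T$. By
\eqref{eq:cut}, and because the chains straddling a cut have bounded weight,
this costs a constant factor. The five pieces are estimated as follows, starting
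with the last.
\begin{itemize}
\item After $(j+2)L$ we get at most $R_2(T,\beta)$, for any starting points.
\item On $[jL,(j+2)L]$ the sum over $D_{jL}$ is at most $C$, by \eqref{eq:sumf}.
\item On $[(i+2)L,jL]$ only long chains occur. By \eqref{eq:gap} we get at most
$C(j-i)^{-9/4}$ for each value of $D_{jL}$.
\item On $[iL,(i+2)L]$ the sum over $D_{iL}$ is at most $C$, by \eqref{eq:sumf}.
\item On $[0,iL]$ we get at most $a_\beta(iL)$ for each value of $D_{iL}$, by
\eqref{eq:max}.
\end{itemize}
So the expectation of this term is at most
$Ca_\beta(iL)(j-i)^{-9/4}R_2(T,\beta)$. The same bound holds for $j=i+1$, where
we use $f_j\le C$ and only the first two cuts. A term with an index $j$ and no
index $i$ is at most $Cj^{-9/4}R_2(T,\beta)$, which is the bound for $i=0$ since
$a_\beta(0)=1$. By \eqref{eq:long}, the terms with no index $j$ add up to at most
$C\sum_{i<n}a_\beta(iL)$. Altogether
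$$
R_2(T,\beta)\le C\,R_2(T,\beta)\sum_{i<n}\frac{a_\beta(iL)}{(n-i)^{5/4}}
+C\sum_{i<n}a_\beta(iL).
$$
Divide by $R_2(T,\beta)$, let $T\to\infty$, and then let $\beta\downarrow1$. With
$a_i=a_1(iL)$ this gives $1\le C\sum_{i<n}a_i(n-i)^{-5/4}$ for every $n\ge1$.
Summing over $n\le m$, we obtain
\begin{equation}\label{eq:bound}
\sum_{i<m}a_i\ge cm,\qquad\text{and hence}\qquad\sum_{i<m}a_i^2\ge c^2m .
\end{equation}
In other words, the two walks are at least at the threshold of binding, and
there they stay together with a weight which does not decay.

Now add a third walk, and put
$$
A(t)=Q_t[e^I;\,X^1_t=X^2_t=X^3_t].
$$
We have $I\ge I^{12}+I^{13}+\nu\gamma^2J^{23}$, where $I^{1r}$ is the total weight
of the mixed chains of $X^1$ and $X^r$ alone. Let $\chi_i^{1r}$ be the indicator
that $X^1$ and $X^r$ are constant and equal on $[iL,(i+1)L]$. For $t=nL$,
$$
e^{\nu\gamma^2J^{23}}\ge\nu\gamma^2J^{23}\ge c\sum_{i<n}\chi_i^{12}\chi_i^{13}.
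$$
Given $X^1$, the walks $X^2$ and $X^3$ are independent and identically
distributed. Jensen's inequality and the lower bound in \eqref{eq:cut} yield
$$
A(nL)\ge c\sum_{i<n}\Big(Q_{nL}[e^{I^{12}}\chi_i^{12};\,D_{nL}=0]\Big)^2
\ge c\sum_{i<n}a_i^2\,a_{n-1-i}^2 .
$$
By \eqref{eq:bound}, $\sum_{n\le2m}A(nL)\ge cm^2$, so $A$ is unbounded. On the
other hand, \eqref{eq:cut} gives $A(t+s)\ge e^{-3b}A(t)A(s)$. Choose $t$ with
$A(t)>e^{3b}$. Then $R_3(kt,1)\ge A(kt)$ grows exponentially in $k$. Thus
$F_3(1)>0$, and (C) is proved.

\subsection{Many--particle estimates}

We prove (D). Choose $\varepsilon>0$ with $F_{p-1}(1+2\varepsilon)=0$. Let $I'$ be
the total weight of the mixed chains of $X^1,\dots,X^{p-1}$. Write the
interaction of $p$ walks as $I=I'+Y(X^p)$, where $Y$ also depends on the first
$p-1$ walks. Let $\Phi$ be the $Q_t$-average of $e^{Y(X^p)}$ over $X^p$ alone.

All chains have nonnegative weight, so the interaction of $p+1$ walks is at least
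$I'+Y(X^p)+Y(X^{p+1})$. Hence $Q_t[e^{I'}\Phi^2]\le R_{p+1}(t,1)$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
Q_t[e^{I+\varepsilon I'}]=Q_t[e^{(1+\varepsilon)I'}\Phi]
\le R_{p-1}(t,1+2\varepsilon)^{1/2}\,R_{p+1}(t,1)^{1/2}.
\end{equation}
The same bound holds whichever of the $p$ walks is left out of $I'$. By H\"older's
inequality it also holds when $I'$ is replaced by its average over these $p$
choices. By \eqref{eq:IJ} this average is at least
$$
\frac{p-2}{p}\,\nu\gamma^2\sum_{q<r}J^{qr}\ge\delta I,\qquad
\delta=\frac{p-2}{p}\,(1-p\theta)^2>0 .
$$
The right side of \eqref{eq:CS} does not grow exponentially. Therefore
$F_p(1+\varepsilon\delta)=0$, which is (D).

\begin{remark}
This step also applies to the white noise model of \cite{CaMo94,GrdH07}. There
$Q_t$ is the law of the free walks, and $I$ is the sum of the pairwise collision
times. Let $\beta_p$ be the largest $\beta$ for which $Ee^{\beta I}$ does not grow
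exponentially, so that $\beta_2\ge\beta_3\ge\cdots$. The argument above gives
$$
\beta_p\ge\beta_{p+1}+\frac{p-2}{2p}\,(\beta_{p-1}-\beta_{p+1}).
$$
The total collision time of two walks is exponential with mean $G_0/2\kappa$, so
$\beta_2=2\kappa/G_0$. Keeping three walks at the origin shows that
$\beta_3\le2d\kappa$. For $d\ge3$ the expected number $2dG_0$ of visits of simple
random walk to its starting point is less than $2$. Hence $\beta_2>\beta_3$, and
by induction all the $\beta_p$ are distinct.
\end{remark}

\subsection{Estimates for nearby diffusion constants}

We prove (E). Let $F_p(\beta^2)=0$ at $\kappa_0$, with $\beta>1$. By (A) it is
enough to consider $\kappa\in[\kappa_0/2,\kappa_0]$. Choose $L$ so that
\eqref{eq:long} holds with $M=\beta/(\beta-1)$ and $\kappa_*=\kappa_0/2$. Let
$\tau\ge L$ be a block length, to be fixed below, and assume that
\begin{equation}\label{eq:close}
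(\kappa_0-\kappa)\,\tau\le1 .
\end{equation}
Let $T$ be a multiple of $\tau$, and divide $[0,T]$ into the blocks
$[j\tau,(j+1)\tau]$. We write $Q^\kappa$ for $Q_T$ at diffusion constant $\kappa$.
By H\"older's inequality and \eqref{eq:long}, it suffices to show that
$Q^\kappa[e^{\beta I^<}]$ does not grow exponentially in $T$. The constants in this
subsection do not depend on $\tau$ or $\kappa$.

Let $w$ be a product of links whose times all lie in a union $S$ of $N$ blocks. We
claim that
\begin{equation}\label{eq:comp}
Q^\kappa[w]\le C_1^N\,Q^{\kappa_0}[w],
\end{equation}
with a constant $C_1\ge1$. Let $\chi$ be the indicator that all walks are at the
origin throughout $S$. It is a bounded pointwise limit of elements of $\cC$. So by
Lemma~\ref{lem} the ratio $Q^\kappa[w\chi]/Q^\kappa[w]$ is nonincreasing in
$\kappa$. Since $w\chi$ is a constant multiple of $\chi$, this gives
$$
\frac{Q^\kappa[w]}{Q^{\kappa_0}[w]}\le\frac{Q^\kappa[\chi]}{Q^{\kappa_0}[\chi]}.
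$$
The right side is the $p$-th power of the same ratio for one walk. Cut at the
endpoints of the $N$ blocks. By \eqref{eq:cut} this costs at most $e^{4Nb}$. Each
block then contributes
$$
e^{2d(\kappa_0-\kappa)\tau}\,\frac{Z_{\kappa_0}(\tau)}{Z_\kappa(\tau)}\le e^{2d},
$$
by \eqref{eq:close} and because $Z$ is nonincreasing in $\kappa$. Each of the at
most $N$ gaps preceding a block contributes a ratio
$\pi^\kappa_\ell(0)/\pi^{\kappa_0}_\ell(0)$, which is bounded by \eqref{eq:lowpi}
and \eqref{eq:heat}. The piece after the last block contributes $1$. This proves
\eqref{eq:comp}.

Now write $I^<=\sum_j\sum_{q<r}I^{qr}_j$. Here $I_j^{qr}$ collects the short mixed
chains whose first link with different labels joins $q$ and $r$ and has its vertex
labelled $r$ in the $j$-th block. All these chains lie in three consecutive blocks.
Expand
$$
e^{\beta I^<}=\prod_{j,\,q<r}\big(1+(e^{\beta I_j^{qr}}-1)\big).
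$$
A term with $n$ nontrivial factors is a positive superposition of products of links
whose times lie in at most $3n$ blocks. By \eqref{eq:comp},
\begin{align*}
Q^\kappa[e^{\beta I^<}]
&\le Q^{\kappa_0}\Big[\prod_{j,\,q<r}\big(1+C_1^3(e^{\beta I_j^{qr}}-1)\big)\Big]\\
&\le Q^{\kappa_0}\Big[e^{\beta I}\prod_{j,\,q<r}
\big(1+C_1^3\min\{1,\beta I_j^{qr}\}\big)\Big].
\end{align*}
Split the product into $p(p-1)$ parts, according to the pair $(q,r)$ and the parity
of $j$. Apply H\"older's inequality, with exponent $\beta$ for $e^{\beta I}$ and
exponent $m=p(p-1)\beta/(\beta-1)$ for each part. The first factor is
$R_p(T,\beta^2)^{1/\beta}$ at $\kappa_0$, and it does not grow exponentially. Since
$(1+C_1^3\min\{1,x\})^m\le1+Cx$, it remains to bound
\begin{equation}\label{eq:parity}
Q^{\kappa_0}\Big[\prod_j(1+CI_j^{qr})\Big],
\end{equation}
where $j$ runs over the integers of one parity.

Fix the path $X^q$. By \eqref{eq:link},
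$$
I_j^{qr}\le C\int_{j\tau}^{(j+1)\tau}U(s,X^r_s)\,ds,\qquad
U(s,x)=\int_{|u-s|\le L}g_{\rho|s-u|}(x-X^q_u)\,du ,
$$
and $\sum_xU(s,x)\le2L$. Expand the product and cut at the times $s$, as in the
proof of \eqref{eq:khas}. Successive times now differ by at least $\tau$. By
\eqref{eq:heat}, the terms of order $n\ge1$ add up to at most
$$
\Big(C\int_0^\infty\|\pi_a\|_\infty\,da\Big)
\Big(C\int_\tau^\infty\|\pi_a\|_\infty\,da\Big)^{n-1}
\le C\big(C\tau^{1-d/2}\big)^{n-1}.
$$
Fix $\tau$ so large that $C\tau^{1-d/2}\le1/2$. Then \eqref{eq:parity} is bounded
uniformly in $T$. Hence $F_p(1)=0$ for every $\kappa\ge\kappa_0/2$ satisfying
\eqref{eq:close}. This proves (E), and with it part (ii) of the theorem.

\subsection{Weak coupling estimates}\label{sec:weak}

Dividing $\kappa$, $\rho$ and $\gamma$ by $\nu\gamma^2/\rho$ only changes the unit
of time and leaves $\theta$ unchanged. After this change the limit in (iii) becomes
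$$
\nu\gamma^2=\rho\to\infty,\qquad\theta\to0,\qquad b=(1-\theta)^{-2}G_1/\rho\to0 .
$$
By (i) it is enough to fix $\kappa>0$ and show that, for large $\rho$, $F_p(1)>0$ if
$\kappa<\sigma_p$ and $F_p(1)=0$ if $\kappa>\sigma_p$.

Let first $\kappa<\sigma_p$. By Lemma~\ref{lem} and \eqref{eq:IJ},
$$
R_p(t,1)\ge Ee^I\ge\Psi(t):=
E\Big[\exp\Big(\rho\sum_{q<r}J^{qr}\Big);\,X^1_t=\dots=X^p_t\Big].
$$
Since $\Psi(t+s)\ge\Psi(t)\Psi(s)$, it suffices to find one $t$ with $\Psi(t)>1$.
For fixed paths, $\liminf_{\rho\to\infty}\rho J^{qr}\ge2\int_0^tG(X^q_s-X^r_s)\,ds$.
So Fatou's lemma gives
$$
\liminf_{\rho\to\infty}\Psi(t)\ge(\delta_0,e^{-th_\kappa}\delta_0).
$$
There is a finitely supported $f\ge0$ with $(f,h_\kappa f)<0$, and then
$(f,e^{-th_\kappa}f)$ grows exponentially. The kernel of $e^{-h_\kappa}$ is strictly
positive, so $f\le Ce^{-h_\kappa}\delta_0$. Hence
$(\delta_0,e^{-th_\kappa}\delta_0)\to\infty$, as required.

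Now let $\kappa>\sigma_p$, and choose $\varepsilon>0$ with
$(1+\varepsilon)^3\sigma_p<\kappa$. We have
\begin{equation}\label{eq:split}
\rho J^{qr}\le2\int_0^tG(X^q_s-X^r_s)\,ds+\rho J_K^{qr}+B^{qr},
\end{equation}
where $B^{qr}$ is the part of $\rho J^{qr}$ with $\rho|s-u|<K$ and $X^r_u\ne X^r_s$.
Let $M>0$ be given. By \eqref{eq:pairs} we can fix $K$ so that
$Q_t[\exp(M\rho J^{qr}_K)]\le2^p$ for all $t$ and all large $\rho$. This disposes of
the small momenta.

We next show that $Q_t[\exp(MB^{qr})]\le2$ for all $t$ and all large $\rho$. If
$(s,u)$ contributes to $B^{qr}$, then $X^r$ jumps between $s$ and $u$. Let $v$ be the
time of the jump closest to $u$, so that $X^r_u\in\{X^r_{v-},X^r_v\}$. It follows that
$$
B^{qr}\le\sum_v\big(U(v,X^r_{v-})+U(v,X^r_v)\big),
$$
where the sum is over the jumps of $X^r$ and
$$
U(v,x)=\rho\iint_{|s-v|,\,|u-v|<K/\rho}g_{\rho|s-u|}(X^q_s-x)\,ds\,du .
$$
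Note that $\sum_xU(v,x)\le4K^2/\rho$. For fixed $X^q$ we therefore have
$e^{MB^{qr}}\le\prod_v(1+f(v,X^r_{v-},e_v))$, where $e_v$ is the jump at time $v$ and
$f\ge0$ satisfies $\sum_{x,e}f(v,x,e)\le C/\rho$. Expand the product over sets of $n$
jumps. For the free walk, the jumps in each direction form a Poisson process of rate
$\kappa$. So the sum over such sets becomes an integral over $n$ times, with a factor
$\kappa^n$. Cut $W_t$ at these times, as in the proof of \eqref{eq:cut}. By
\eqref{eq:heat} the $n$-th term is then at most
$$
\Big(\frac{C\kappa e^b}{\rho}\int_0^\infty\|\pi_a\|_\infty\,da\Big)^n
\le\Big(\frac{Ce^{2b}G_0}{\rho}\Big)^n .
$$
The sum is at most $2$ for large $\rho$.

Let $\rho$ be so large that $(1-p\theta)^{-2}$ and $e^{2pb}$ are at most
$1+\varepsilon$. Combine \eqref{eq:IJ} and \eqref{eq:split} with H\"older's
inequality, using the exponent $1+\varepsilon$ for the main term. With $M$ chosen
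large enough in terms of $\varepsilon$ and $p$, we find
\begin{equation}\label{eq:main}
R_p(t,1)\le C\,Q_t[\Xi_t],\qquad
\Xi_t=\exp\Big((1+\varepsilon)^2\int_0^tV(X_s)\,ds\Big),
\end{equation}
where $V$ is the potential in \eqref{eq:h}.

It remains to compare with the Schr\"odinger operator. For $z>0$ let $\mathcal G_z$
be convolution with $\int_0^\infty e^{-zt}\pi_t^{\otimes p}\,dt$ on
$\ell^2(\Z^{dp})$. By \eqref{eq:IR},
$$
0\le\mathcal G_z\le e^{pb}\Big(z-\kappa\sum_q\Delta_q\Big)^{-1}.
$$
Since $V\le-\sigma_p\sum_q\Delta_q$, this implies
$\|V^{1/2}\mathcal G_zV^{1/2}\|\le e^{pb}\sigma_p/\kappa$. Let
$\varphi(x)=(1+|x|)^{-dp}$, which belongs to $\ell^2(\Z^{dp})$. Expanding $\Xi_t$
and using \eqref{eq:cut}, we get
$$
\int_0^\infty e^{-zt}\,Q_t[\Xi_t\,\varphi(X_t)]\,dt\le
\sum_{n\ge0}\big((1+\varepsilon)^2e^{pb}\big)^n
\big(\delta_0,\mathcal G_z(V\mathcal G_z)^n\varphi\big).
$$
The series converges, because $(1+\varepsilon)^2e^{2pb}\sigma_p<\kappa$.

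On the event $|X_t|\le t^2$ we have $\varphi(X_t)\ge(1+t^2)^{-dp}$. The
complementary event has superexponentially small probability for the free walks,
while $\Xi_t$ and the density of $Q_t$ are at most $e^{Ct}$. Hence
$\int_0^\infty e^{-zt}Q_t[\Xi_t]\,dt<\infty$ for every $z>0$. By \eqref{eq:main} the
same is true of $R_p(t,1)$. Since $t^{-1}\log R_p(t,1)$ converges, we conclude that
$F_p(1)=0$. This finishes the proof of Theorem~\ref{thm}. \qed

\end{document}
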